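\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\title{A short proof that Hamiltonian graphs with low independence number are pancyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every Hamiltonian graph with $n\ge f(k)$ vertices and independence number at most $k$ has cycles of all lengths from $3$ to $n$. Erd\H{o}s conjectured that $f(k)$ is quadratic in $k$. Dankovics proved that $f(k)=O(k^{11/5})$, and Dragani\'c, Munh\'a Correia and Sudakov later settled the conjecture. We give a short proof from first principles that $f(k)\le 12k^2$. The main new step is a vertex colouring that produces paths of many consecutive lengths.
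\end{abstract}

\section{Introduction}

An $n$-vertex graph is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has cycles of all the lengths $3,4,\dots,n$. Bondy \cite{Bon} proposed that natural conditions forcing the first property should, with few exceptions, force the second as well. Many results in this direction involve the \emph{independence number} $\alpha(G)$, the largest number of pairwise non-adjacent vertices of $G$.

Write $f(k)$ for the least integer such that every Hamiltonian graph $G$ with $\alpha(G)\le k$ and at least $f(k)$ vertices is pancyclic. Erd\H{o}s \cite{Erd} proved that $f(k)=O(k^4)$ and conjectured that $f(k)=\Theta(k^2)$. For the lower bound, arrange $k\ge3$ cliques of order $2k-2$ in a ring and join each to the next by one edge, these $k$ edges being disjoint. The resulting graph is Hamiltonian, has independence number $k$, and has no cycle of length $2k-1$ (see \cite{KS}).

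Keevash and Sudakov \cite{KS} lowered the exponent in the upper bound to $3$, Lee and Sudakov \cite{LS} to $7/3$, and Dankovics \cite{Dan} to $11/5$. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then proved that $f(k)=(2+o(1))k^2$. Our aim is a simple proof, rather than a sharp constant. The following statement contains the main theorem of \cite{Dan}, since $k^2\le k^{11/5}$.

\begin{theorem}\label{main}
Let $k$ be a positive integer. Every Hamiltonian graph $G$ with $\alpha(G)\le k$ and $n\ge 12k^2$ vertices is pancyclic.
\end{theorem}

The shortest earlier proof that we know of is indicated in \cite[Section 4]{DMS}. It finds a cycle of length $n-1$ by means of the Gallai--Milgram theorem, iterates this to get the long cycles, and relies on the methods of \cite{KS} for the other lengths. Very recently Liu, Yang and Zeng \cite{LYZ} found a cycle of length $n-1$ whenever $n\ge10^{114}k$. This gives another route to a quadratic bound, but it rests on an involved construction for highly tough graphs.

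As in earlier work, we treat short, medium and long cycles separately. The main simplification is for the medium ones. The plan, due to Keevash and Sudakov, is to join a path of roughly the right length to a path whose length can be adjusted exactly. To build the adjustable path, they remove $\Theta(k^2)$ vertices from the Hamilton cycle one at a time, protecting two neighbours of each from removal. They then pass to a bipartite subgraph of large minimum degree on the removed vertices and study its breadth-first search levels. The same reduction underlies \cite{LS} and \cite{Dan}. Lemma~\ref{medium} replaces all of it by one colouring and the pigeonhole principle. This colouring is a variant of the longest-path colouring of Gallai \cite{Gal} and Roy \cite{Roy}, and we have not seen it elsewhere.

For long cycles (Lemma~\ref{long}) we use the pattern of chords discovered in \cite{DMS}. Here our contribution is to find the pattern by a telescoping sum, which replaces the Gallai--Milgram theorem and the subsequent decomposition of a path cover. For short cycles (Lemma~\ref{short}) we give a compact version of an argument of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. Every result that we use is proved below.

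\section{Definitions, known tools}

In this section we fix notation and prove two known facts. We write $[a,b]$ for the set of integers from $a$ to $b$, and $|F|$ for the number of vertices of a graph $F$. The \emph{length} of a path is its number of edges, and may be $0$.

\begin{assumption}
For the rest of the paper, $G$ is a graph with $\alpha(G)\le k$ and with a Hamilton cycle $H$. Its vertices are named $0,1,\dots,n-1$ in their order along $H$.
\end{assumption}

\begin{definition}
Given a linear order on a set of vertices, a path $x_0x_1\dots x_m$ in that set is \emph{increasing} if $x_0<x_1<\dots<x_m$.
\end{definition}

The first fact lets us prescribe the length of an increasing path up to an error of $2k$.

\begin{proposition}[cf.\ {\cite[Proposition 2.6]{KS}}]\label{rough}
If $u\le v$ are vertices of $G$ and $s\in[0,v-u]$, then some increasing path from $u$ to $v$ has length in $[s,s+2k]$.
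\end{proposition}

\begin{proof}
Among the increasing paths from $u$ to $v$ of length at least $s$, of which $u,u+1,\dots,v$ is one, let $x_0x_1\dots x_m$ be a shortest. Suppose that $m>s+2k$. Two of the $k+1$ vertices $x_0,x_2,\dots,x_{2k}$ are adjacent. Using this edge as a shortcut keeps the path increasing and reduces its length by at least $1$ and at most $2k-1$, contrary to its choice.
\end{proof}

The second fact says that a graph missing a cycle length can be coloured locally with few colours.

\begin{proposition}[\cite{EFRS}; see also \cite{KS}]\label{ball}
Let $F$ be a graph with no cycle of length $\ell\ge3$, and let $r=\lfloor(\ell-1)/2\rfloor$. For every vertex $x$ of $F$, the vertices at distance at most $r$ from $x$ induce a $4r$-colourable graph.
\end{proposition}

\begin{proof}
Draw a breadth-first search tree rooted at $x$ in the plane, and order each level from left to right. Then the descendants of any vertex are consecutive in each level; here a vertex counts as its own descendant.

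Suppose that one of the levels $1,\dots,r$ contains an increasing path $P$ of length $2r$. Let $z$ be the nearest common ancestor of the vertices of $P$, lying $s\in[1,r]$ levels above them. Some edge $e$ of $P$ joins descendants of different children of $z$. As $1\le\ell-2s\le2r$, there is a subpath $Q$ of $P$ of length $\ell-2s$ containing $e$. By the choice of the order, the ends of $Q$ also descend from different children of $z$. So the tree path between them has length $2s$, and together with $Q$ it forms a cycle of length $\ell$, a contradiction.

Now colour each vertex of the levels $0,\dots,r$ by the length of a longest increasing path that lies in its level and ends at it. This colours each level properly with at most $2r$ colours. Edges of $F$ do not skip levels, so it suffices to use one palette for the even levels and another for the odd levels.
\end{proof}

\section{Three lemmas, proof of the main theorem}

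Each of the following lemmas supplies one range of cycle lengths. We deduce Theorem~\ref{main} from them first, and prove them afterwards.

\begin{lemma}\label{medium}
$G$ has a cycle of length $\ell$ whenever $4k<\ell\le n-4k^2$.
\end{lemma}

\begin{lemma}\label{long}
If $n\ge2k^2+4$, then $G$ has a cycle of length $n-1$.
\end{lemma}

\begin{lemma}\label{short}
If $n\ge12k^2$, then $G$ has a cycle of length $\ell$ whenever $3\le\ell\le4k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{medium} and~\ref{short} give all lengths in $[3,8k^2]$. The vertices of any cycle of $G$ induce a Hamiltonian graph with independence number at most $k$, so repeated use of Lemma~\ref{long} gives all lengths in $[2k^2+3,n]$. These two intervals cover $[3,n]$.
\end{proof}

For the medium lengths, we colour each vertex by the place where its first run of consecutive path lengths stops.

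\begin{proof}[Proof of Lemma~\ref{medium}]
Let $L(v)$ be the set of lengths of increasing paths from $0$ to $v$. By Proposition~\ref{rough} with $s=0$, we have $\min L(v)\le2k$. Define
\[
c(v)=\min\{t\in L(v) : t+1\notin L(v)\},
\]
so that $L(v)$ contains every integer from $\min L(v)$ to $c(v)$.

If $u<v$ are adjacent, then appending the edge $\{u,v\}$ to a path shows that $c(u)+1\in L(v)$, and hence $c(u)\ne c(v)$. Thus $c$ is a proper colouring, and it takes each value at most $k$ times. In particular, at most $4k^2$ vertices have a colour in $[0,4k-1]$. So some $v\in[0,4k^2]$ has $c(v)\ge4k$, and therefore
\[
[2k,4k]\subseteq L(v).
\]

Put $s=\ell-1-4k$, and note that $0\le s\le n-1-v$. Proposition~\ref{rough} gives an increasing path from $v$ to $n-1$ of some length $m\in[s,s+2k]$. Since $\ell-1-m\in[2k,4k]$, there is also an increasing path from $0$ to $v$ of length $\ell-1-m$. The two paths meet only in $v$, and with the edge $\{n-1,0\}$ they form a cycle of length $\ell$.
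\end{proof}

The chains in the next proof are the \emph{special sequences} of \cite{DMS}, and the rerouting along a chain comes from the same paper.

\begin{proof}[Proof of Lemma~\ref{long}]
Suppose that $G$ has no cycle of length $n-1$. For $u,v\in[1,n-2]$, write $u\to v$ if $u<v$ and $\{u,v+1\}$ is an edge. In that case $v\ge u+2$, since an edge $\{u,u+2\}$ would let $H$ skip exactly one vertex. A \emph{chain} is a sequence $v_1\to v_2\to\dots\to v_m$ with $m\ge1$.

We first show that a chain has at most $k$ terms. For each $i$ there is a path $P_i$ with vertex set $[v_1,v_i+1]$ and ends $v_i$ and $v_i+1$. Indeed, let $P_1$ be the edge $\{v_1,v_1+1\}$. To get $P_{i+1}$ from $P_i$, add the edge $\{v_i,v_{i+1}+1\}$ at one end, and continue along $H$ from $v_i+1$ up to $v_{i+1}$ at the other.

If $m\ge2$, the neighbour of $v_m$ on $P_m$ is $v_m-1$. Delete $v_m$ from $P_m$, and continue the other end along $H$ from $v_m+1$, through $n-1$ and $0$, to $v_1-1$. This gives a path from $v_m-1$ to $v_1-1$ through all vertices except $v_m$ (see Figure~\ref{fig}), so its ends are not adjacent. The same applies to every segment $v_i\to\dots\to v_j$ of the chain. Hence $\{v_1-1,\dots,v_m-1\}$ is independent, and $m\le k$.

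For $v\in[1,n-2]$, let $h(v)\in[1,k]$ be the largest number of terms in a chain ending at $v$. Then $h(1)=1$, and $u\to v$ implies $h(u)<h(v)$. For $t\in[1,k]$ put
\[
I_t=\{v\in[2,n-2] : h(v-1)\le t\le h(v)\}.
\]
If $u,v\in I_t$ were adjacent with $u\le v-2$, we would have $u\to v-1$ and so $t\le h(u)<h(v-1)\le t$. Hence the even members of $I_t$ form an independent set, as do the odd members, and $|I_t|\le2k$. On the other hand, each $v\in[2,n-2]$ lies in at least $h(v)-h(v-1)+1$ of the sets $I_t$. Therefore
\[
2k^2\ge\sum_{v=2}^{n-2}\bigl(h(v)-h(v-1)+1\bigr)=h(n-2)-h(1)+n-3\ge n-3,
\]
which contradicts $n\ge2k^2+4$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, every node/.style={font=\footnotesize}]
\draw[dotted] (-0.6,0) -- (12.4,0);
\draw[very thick] (-0.6,0) -- (0.8,0);
\draw[very thick] (2,0) -- (5.2,0);
\draw[very thick] (6.4,0) -- (8.4,0);
\draw[very thick] (10.8,0) -- (12.4,0);
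\draw[very thick] (2,0) to[bend left=40] (6.4,0);
\draw[very thick] (5.2,0) to[bend left=40] (10.8,0);
\draw[dashed] (0.8,0) to[bend left=45] (8.4,0);
\foreach \x in {-0.6,0.8,2,3.2,5.2,6.4,8.4,10.8,12.4}
  \fill (\x,0) circle (2.5pt);
\draw[fill=white] (9.6,0) circle (2.5pt);
\node at (-0.6,-0.45) {$0$};
\node at (0.8,-0.45) {$v_1-1$};
\node at (2,-0.45) {$v_1$};
\node at (3.2,-0.45) {$v_1+1$};
\node at (5.2,-0.45) {$v_2$};
\node at (6.4,-0.45) {$v_2+1$};
\node at (8.4,-0.45) {$v_3-1$};
\node at (9.6,-0.45) {$v_3$};
\node at (10.8,-0.45) {$v_3+1$};
\node at (12.4,-0.45) {$n-1$};
\end{tikzpicture}
\caption{A chain with three terms. The thick lines and the edge $\{n-1,0\}$ form a path missing only $v_3$. The dashed edge would close it to a cycle.}
\label{fig}
\end{figure}

It remains to find the short cycles. This step follows \cite{EFRS} and does not use the Hamilton cycle.

\begin{proof}[Proof of Lemma~\ref{short}]
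Suppose that $G$ has no cycle of length $\ell$. Put $r=\lfloor(\ell-1)/2\rfloor$ and $d=4(k+r)$. Since $r<2k$, we have $|G|>d\,\alpha(G)$. Let $F$ be a smallest induced subgraph of $G$ with $|F|>d\,\alpha(F)$. Fix a vertex $x$ of $F$, and let $B_i$ be the subgraph induced by the vertices at distance at most $i$ from $x$ in $F$.

Let $0\le i<r$ and $F'=F-V(B_{i+1})$. No edge joins $F'$ to $B_i$, so $\alpha(F)\ge\alpha(F')+\alpha(B_i)$. Also $|F'|\le d\,\alpha(F')$ by the minimality of $F$. Together with Proposition~\ref{ball}, this gives
\[
4r\,\alpha(B_{i+1})\ge|B_{i+1}|=|F|-|F'|>d\,\alpha(B_i).
\]
As $\alpha(B_0)=1$ and $d/(4r)=1+k/r$, we obtain $\alpha(B_r)>(1+k/r)^r\ge1+k$, which contradicts $\alpha(G)\le k$.
\end{proof}

\end{document}
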